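\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title{Olberding's Principal Ideal Theorem \\ by counting lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a local ring, not necessarily Noetherian, whose maximal ideal $M$ is finitely generated and contains a nonzerodivisor. Olberding found eight conditions equivalent to $M$ being the radical of a principal ideal. We give a short, elementary proof of the full theorem, based on a single inequality between lengths. The same inequality yields his height one theorem for generalized local rings. MSC 2020: 13C15, 13A15.
\end{abstract}

\section{Introduction}

Let $R$ be a local ring with a finitely generated maximal ideal $M$ that is minimal over a principal ideal. When $R$ is Noetherian, Krull's Principal Ideal Theorem bounds the height of $M$ by one. In general there is no bound on the height, but Olberding \cite{Olb} showed that much of the theory of one-dimensional rings survives. His main theorem \cite[Theorem 3.5]{Olb} characterizes these rings, in the case where $M$ contains a nonzerodivisor, in terms of the completion of $R$, the integral overrings of $R$ and the Nagata transform of $M$. For instance, they are the rings that have an integral overring whose maximal ideals are all principal.

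The proof in \cite{Olb}, which is the only one we know of, draws on several theories. Invertible ideals are produced by combining Sally's bound on numbers of generators \cite{Sally} with the work of Eakin and Sathaye on reductions \cite{ES}. The transform is shown to be semilocal by a structure theorem that rests on the Pr\"ufer extensions of Knebusch and Zhang \cite{KZ}. Descent from the integral closure is handled by comparing completions, with the help of Rees's uniform bound for integral closures of powers \cite[Theorem 9.1.2]{SH}. Finite generation of maximal ideals comes from an argument of Matijevic \cite{Mati}.

In this article we replace all of these tools by one count of lengths, Lemma~\ref{count}. Two observations make this possible.

\smallskip

{\it First observation.} Suppose that $x$ is a nonzerodivisor in the Jacobson radical of a ring $A$ and that $A/xA$ has finite length. Applied inside a product of residue fields of $A[1/x]$, the count shows at once that $A[1/x]$ is semilocal. Applied to the integral closure of $A$ in $A[1/x]$, it provides the finiteness needed for the classical proof that maximal ideals are invertible.

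\smallskip

{\it Second observation.} Since $A$ need not be local, we can take it to be a finite extension of $R$. Descent from $A$ to $R$ then amounts to prime avoidance among the finitely many maximal ideals of $A[1/x]$.

\smallskip

Section 2 establishes the first observation, and Section 3 proves Olberding's theorem. The completion, and with it Noetherian dimension theory, is used only for the one condition that mentions it. In Section 4, which is not needed for the main theorem, we obtain the height one theorem \cite[Theorem 4.9]{Olb} from the same lemma.

The ingredients are classical. Lemma~\ref{count} adapts the count in the usual proof of the Krull--Akizuki Theorem \cite[Theorem 11.7]{Ma}, and the invertibility argument is the one used to characterize discrete valuation rings \cite[Theorem 11.2]{Ma}. We also keep those steps of \cite{Olb} that were already elementary, and we identify them where they occur.

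\medskip

{\it Notation and terminology.} Rings are commutative, and the words {\it local} and {\it semilocal} carry no Noetherian hypothesis. We write $\ell$ for length, $\Jac R$ for the Jacobson radical and $Q(R)$ for the total quotient ring. The subrings of $Q(R)$ containing $R$ are the {\it overrings} of $R$. An ideal $I$ is {\it regular} if some element of $I$ is a nonzerodivisor, and {\it zero-dimensional} if $\dim R/I=0$. Its {\it Nagata transform} is
$$T(I)=\{q\in Q(R): qI^k\subseteq R \text{ for some } k>0\}.$$
As in \cite{Olb}, a ring is {\it Pr\"ufer in dimension zero} if its finitely generated regular zero-dimensional ideals are invertible. We use two standard facts \cite[Chapter II, \S 5]{Bour}: a finitely generated regular ideal that is locally principal is invertible, and an invertible ideal of a semilocal ring is principal.

\section{Principal ideals of finite colength}

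We begin with the count. Lengths in this section are those of $A$-modules.

\begin{lemma} \label{count}
Let $x$ be an element of a ring $A$ such that $e=\ell(A/xA)$ is finite, and let $D$ be a factor ring of $A[1/x]$. Then $\ell(E/xE)\leq e$ for every $A$-subalgebra $E$ of $D$.
\end{lemma}

\begin{proof}
Let $A_0$ be the image of $A$ in $D$, and let $F$ be a finitely generated $A$-module with $A_0\subseteq F\subseteq E$. Some power $x^k$ annihilates $F/A_0$, and $\ell(A/x^kA)\leq ke$, so $F/A_0$ has finite length. Computing the length of $F/xA_0$ in two ways gives
$$\ell(F/xF)+\ell(xF/xA_0)=\ell(F/A_0)+\ell(A_0/xA_0).$$
Since $x$ is a unit in $D$, we have $xF/xA_0\cong F/A_0$, and therefore $\ell(F/xF)=\ell(A_0/xA_0)\leq e$. Each finitely generated submodule of $E/xE$ lies in the image of such an $F/xF$, so it has length at most $e$. Hence $\ell(E/xE)\leq e$.
\end{proof}

\begin{proposition} \label{key}
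Let $A$ be a ring, and let $x\in\Jac A$ be a nonzerodivisor such that $e=\ell(A/xA)$ is finite. Then
\begin{itemize}
\item[(1)] $A[1/x]$ has at most $e$ maximal ideals.
\item[(2)] The integral closure $B$ of $A$ in $A[1/x]$ is semilocal, and its maximal ideals are principal.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Let $K_1,\ldots,K_r$ be the residue fields at $r$ distinct maximal ideals of $A[1/x]$, and let $A_i$ be the image of $A$ in $K_i$. By the Chinese Remainder Theorem, $\prod_i K_i$ is a factor ring of $A[1/x]$, so Lemma~\ref{count} applies to $E=\prod_i A_i$. Since $x\in\Jac A$, each $A_i/xA_i$ is nonzero. Thus $r\leq\ell(E/xE)\leq e$.

(2) By Lemma~\ref{count}, $B/xB$ has finite length, and by integrality $x\in\Jac B$. Hence $B$ is semilocal and each maximal ideal $N$ of $B$ is finitely generated. Every maximal ideal of an Artinian ring has nonzero annihilator, so there is $b\in B\setminus xB$ with $bN\subseteq xB$. Then $q=b/x$ lies in $A[1/x]\setminus B$, and $qN\subseteq B$.

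The finitely generated $B$-module $N$ contains the unit $x$ of $A[1/x]$. So if $qN\subseteq N$, the determinant trick shows that $q$ is integral over $B$, contrary to $q\notin B$. Therefore $N(B+qB)=N+qN=B$. Thus $N$ is invertible, and it is principal because $B$ is semilocal.
\end{proof}

\section{The principal ideal theorem}

Throughout this section $R$ is a local ring whose maximal ideal $M$ is finitely generated and regular. Each $R/M^k$ has finite length, and each $M$-primary ideal contains a power of $M$. It follows that $M$-primary ideals are finitely generated, regular and of finite colength. In particular, if $M=\sqrt{mR}$, then
\begin{equation} \label{setup}
m \text{ is a nonzerodivisor}, \qquad \ell(R/mR)<\infty, \qquad T(M)=R[1/m].
\tag{$*$}
\end{equation}
In an integral extension $S$ of $R$, the maximal ideals are exactly the prime ideals containing $M$, so $\Jac S=\sqrt{MS}$.

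For condition (2) below we need a theorem of Cohen \cite{Cohen} (see also \cite[Tags 05GG and 05GH]{Stacks}): since $M$ is finitely generated, the $M$-adic completion $\widehat R$ is a Noetherian local ring with maximal ideal $M\widehat R$, and the maps $R/M^k\to\widehat R/M^k\widehat R$ are isomorphisms.

The conditions are numbered as in \cite[Theorem 3.5]{Olb}. The arguments for (4) $\Rightarrow$ (5) $\Rightarrow$ (6), (9) $\Rightarrow$ (1) and (1) $\Rightarrow$ (2) are condensed from Olberding's, and the passage to $R[x]$ in (6) $\Rightarrow$ (1) is also his.

\begin{theorem}[Olberding] \label{main}
Let $R$ be a local ring whose maximal ideal $M$ is finitely generated and regular. Write $R'$ and $\overline R$ for the integral closures of $R$ in $T(M)$ and $Q(R)$, respectively. The following conditions are equivalent.
\begin{itemize}
\item[(1)] $M=\sqrt{mR}$ for some $m\in R$.
\item[(2)] $\widehat R$ is Cohen--Macaulay of dimension one.
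\item[(3)] The ring $R'$ is Pr\"ufer in dimension zero.
\item[(4)] Some integral overring of $R$ is Pr\"ufer in dimension zero.
\item[(5)] $I\overline R$ is principal for each $M$-primary ideal $I$ of $R$.
\item[(6)] $\Jac\overline R=\sqrt{x\overline R}$ for some $x\in\overline R$.
\item[(7)] $R'$ has finitely many maximal ideals, all of them principal.
\item[(8)] Some integral overring of $R$ has all its maximal ideals principal.
\item[(9)] $T(M)$ is semilocal and $MT(M)=T(M)$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (7) and (1) $\Rightarrow$ (9) In view of \eqref{setup}, these follow from Proposition~\ref{key} with $A=R$ and $x=m$.

\smallskip

(7) $\Rightarrow$ (8) and (3) $\Rightarrow$ (4) Take the overring $R'$.

\smallskip

(7) $\Rightarrow$ (3) and (8) $\Rightarrow$ (4) We show that a ring with principal maximal ideals is Pr\"ufer in dimension zero. It suffices to check that a zero-dimensional ideal $I$ of a local ring with maximal ideal $(p)$ is principal. Choose $n$ with $p^n\in I$, and let $k\leq n$ be largest such that $I\subseteq(p^k)$. Either $k=n$ or $I$ contains an element of $(p^k)\setminus(p^{k+1})$, which is a unit multiple of $p^k$. In both cases $I=(p^k)$.

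\smallskip

(4) $\Rightarrow$ (5) Let $S$ be an overring as in (4), and let $I=(a_1,\ldots,a_n)R$ be $M$-primary. The ideal $IS$ is finitely generated, regular and zero-dimensional, hence invertible. Write $1=\sum_i q_ia_i$ with $q_i\in Q(R)$ and $q_iI\subseteq S$. The ring $S_0=R[q_ia_j:1\leq i,j\leq n]$ is finite over $R$, hence semilocal, and the same equation shows that $IS_0$ is invertible. So $IS_0$ is principal, and therefore so is $I\overline R$.

\smallskip

(5) $\Rightarrow$ (6) Take for $x$ a generator of $M\overline R$.

\smallskip

(6) $\Rightarrow$ (1) Let $A=R[x]$, a finite extension of $R$. A prime ideal of $\overline R$ contains $x$ if and only if it contains $M$, and by Lying Over the same holds for prime ideals of $A$. Hence $x\in\Jac A$ and $M^kA\subseteq xA$ for some $k$. This inclusion shows that $A/xA$ has finite length. Since $M^k$ contains a unit of $Q(R)$, it also shows that $x$ is a nonzerodivisor.

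By Proposition~\ref{key}(1), $A[1/x]$ has finitely many maximal ideals. None of them contains $M$, so Prime Avoidance gives $m\in M$ that is a unit of $A[1/x]$. Every prime ideal of $A$ containing $m$ then contains $x$, and hence $M$. By Lying Over, $M$ is the only prime ideal of $R$ containing $m$.

\smallskip

(9) $\Rightarrow$ (1) By Prime Avoidance again, some $m\in M$ is a unit of $T(M)$. Then $m^{-1}M^k\subseteq R$ for some $k$, that is, $M^k\subseteq mR$.

\smallskip

All conditions other than (2) are now known to be equivalent.

\smallskip

(1) $\Rightarrow$ (2) The $M$-adic and $mR$-adic topologies coincide, so $\widehat R=\varprojlim R/m^nR$. Multiplication by $m$ on $\widehat R$ is the inverse limit of the injections $R/m^nR\to R/m^{n+1}R$ induced by multiplication by $m$, so it is injective. Since $M\widehat R=\sqrt{m\widehat R}$, Krull's theorem gives $1\leq\operatorname{depth}\widehat R\leq\dim\widehat R\leq1$.

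\smallskip

(2) $\Rightarrow$ (1) Let $y\in M\widehat R$ be a parameter, say $M^k\widehat R\subseteq y\widehat R$. Choose $m\in M$ congruent to $y$ modulo $M^{k+1}\widehat R$. Reading the inclusion in $\widehat R/M^{k+1}\widehat R=R/M^{k+1}$, we obtain $M^k\subseteq mR+M^{k+1}$. Nakayama's Lemma, applied to the finitely generated module $(M^k+mR)/mR$, gives $M^k\subseteq mR$.
\end{proof}

\section{Generalized local rings}

In Cohen's terminology, a local ring is a {\it generalized local ring} if its maximal ideal $M$ is finitely generated and $\bigcap_n M^n=0$. For these rings Olberding recovers a prime ideal of height one in an integral extension \cite[Theorem 4.9]{Olb}. We follow his outline, but where he appeals to Rees's theorem, we use Lemma~\ref{count} to bound the degrees of integral equations.

\begin{theorem}[Olberding]
Let $R$ be a generalized local ring with regular maximal ideal $M=\sqrt{mR}$, and let $R'$ be its integral closure in $T(M)$. Then every minimal prime ideal of $R'$, and hence every minimal prime ideal of $R$, lies in a maximal ideal of $R'$ of height one.
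\end{theorem}

\begin{proof}
Let $e=\ell(R/mR)$. We claim that $c^e=0$ for each $c\in\bigcap_n m^nR'$. After multiplying $c$ by a power of the nonzerodivisor $m$, we may assume that $c\in R$. Fix $n>0$, and set $y=c/m^n\in R'$ and $S=R[y]$. By Lemma~\ref{count}, the $R/M$-algebra $S/MS$ has vector space dimension at most $e$, so it is spanned by the images of $1,y,\ldots,y^{e-1}$. By Nakayama's Lemma these elements generate the finite $R$-module $S$. Thus
$$c^e=m^{ne}y^e\in\sum_{i=0}^{e-1}m^{n(e-i)}c^iR\subseteq m^nR.$$
As $n$ is arbitrary and $\bigcap_n M^n=0$, the claim follows.

By Proposition~\ref{key}(2), the maximal ideals of $R'$ can be written $p_1R',\ldots,p_rR'$. Each $p_i$ divides $m$, so it is a nonzerodivisor. Let $Q_i=\bigcap_n p_i^nR'$. The elements of $R'\setminus Q_i$ are exactly the products $p_i^ku$ with $k\geq0$ and $u\in R'\setminus p_iR'$. Hence $Q_i$ is a prime ideal properly contained in $p_iR'$. It is the largest such prime ideal, since any prime $P\subsetneq p_iR'$ satisfies $P=p_iP$.

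Now $p_1\cdots p_r\in\Jac R'=\sqrt{mR'}$, so $Q_1\cdots Q_r\subseteq\bigcap_n m^nR'$. By the claim, this product lies in every prime ideal of $R'$. Each minimal prime ideal of $R'$ therefore equals some $Q_i$, and for this $i$ the maximal ideal $p_iR'$ has height one. Finally, by Lying Over, each minimal prime ideal of $R$ is contracted from a minimal prime ideal of $R'$.
\end{proof}

\end{document}
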